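\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}

\begin{document}

\title{Ordered $q$-Stirling numbers and coin tossing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sagan and Swanson proved that an alternating sum of ordered $q$-Stirling numbers is equal to $1$ in types $A$ and $B$, confirming identities proposed by Swanson and Wallach. They gave one proof by sign-reversing involutions and another by symmetric polynomials. We give a proof which uses neither. For $-1<q<0$ the sum does not alternate, and the defining recursion says that its $k$th term is the probability of getting $k$ heads in $n$ tosses of a suitably biased coin. The accompanying divisibility theorems follow as well.
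\end{abstract}

\tableofcontents

\section{Introduction}

Write $\bbN=\{0,1,2,\ldots\}$. For a variable $q$ and $k\in\bbN$, put
$$
[k]=1+q+\cdots+q^{k-1},\qquad [k]!=[1][2]\cdots[k],\qquad [2k]!!=[2][4]\cdots[2k],
$$
where empty sums are $0$ and empty products are $1$. Our argument rests on the equation
\begin{equation}\label{one}
[a+1]-q[a]=1\qquad(a\in\bbN).
\end{equation}

\subsection{Ordered $q$-Stirling numbers}

Every array in this note is indexed by $n,k\in\bbN$, and a term whose second index is $-1$ is read as zero.

\begin{defn}
The {\em $q$-Stirling numbers of the second kind} in types $A$ and $B$ are determined by $S[0,k]=S_B[0,k]=\delta_{0,k}$ and, when $n\ge1$,
\begin{align*}
S[n,k]&=S[n-1,k-1]+[k]\,S[n-1,k],\\
S_B[n,k]&=S_B[n-1,k-1]+[2k+1]\,S_B[n-1,k].
\end{align*}
Their {\em ordered} versions are $S^o[n,k]=[k]!\,S[n,k]$ and $S_B^o[n,k]=[2k]!!\,S_B[n,k]$.
\end{defn}

Multiplying the two recursions by $[k]!$ and $[2k]!!$ turns them into
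\begin{align}
S^o[n,k]&=[k]\,S^o[n-1,k-1]+[k]\,S^o[n-1,k],\label{recA}\\
S_B^o[n,k]&=[2k]\,S_B^o[n-1,k-1]+[2k+1]\,S_B^o[n-1,k],\label{recB}
\end{align}
with the same initial values. Our subject is the theorem of Sagan and Swanson~\cite[Theorems~5.5 and~5.9]{SS} that
\begin{equation}\label{alt}
\sum_{k=0}^n(-q)^{n-k}S^o[n,k]=1
\qquad\text{and}\qquad
\sum_{k=0}^n(-q)^{n-k}S_B^o[n,k]=1.
\end{equation}

\subsection{Existing proofs}

Swanson and Wallach~\cite{SW} stated~\eqref{alt} without proof, as a consistency check on the conjectured Hilbert series of super coinvariant algebras. Two proofs appear in~\cite{SS}. The combinatorial one interprets the polynomials by inversions of ordered set partitions, signed in type $B$, and cancels terms by splitting and merging blocks. The algebraic one is the shortest earlier proof that we know, and it has three steps.
\begin{enumerate}
\item[(i)] An induction identifies $S[n,k]$ and $S_B[n,k]$ with values of the complete homogeneous symmetric polynomial $h_{n-k}$.
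\item[(ii)] A second induction, in which two shifted sums cancel, establishes the expansion
\begin{equation}\label{newton}
t^n=\sum_{k=0}^n h_{n-k}(x_1,\ldots,x_{k+1})\,(t-x_1)\cdots(t-x_k).
\end{equation}
\item[(iii)] One sets $t=1$ and $x_i=-q[i-1]$ or $x_i=-q[2i-1]$, and simplifies using homogeneity and~\eqref{one}.
\end{enumerate}
In type $A$, the case of~\eqref{newton} that is needed goes back to Carlitz~\cite{Car}. At $q=1$ the type $A$ identity is classical; see Zeilberger's note~\cite{Zei} and the remark of Vignat attached to it. Sagan and Swanson later carried both of their methods over to the groups $G(r,1,n)$~\cite{SS2}.

One can also deduce~\eqref{alt} from harder results. It is a specialization of the major index formulas of Remmel and Wilson~\cite{RemW} and of Ding and Zeng~\cite{DZ}. It also follows by combining the exactness theorem of~\cite{SW} with the Hilbert series computed by Rhoades and Wilson~\cite{RW} and by Bhattacharya~\cite{Bha}. Recently Corteel and Lentfer~\cite{CL} rewrote the type $A$ involution in terms of inversion sequences. They also found a recursion and closed forms for the type $A$ sum with $-q^m$ in place of $-q$.

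The link between Stirling numbers and trials whose success probability depends on the number of earlier successes is an old one, the occupancy problem being the basic example. See Crippa, Simon, and Trunz~\cite{CST} and Charalambides~\cite{Cha} for $q$-analogues, and Gnedin~\cite{Gne} for more general triangles. To our knowledge, such a model with negative $q$ has not been used to explain~\eqref{alt}.

\subsection{Summary of results}

In Section~\ref{coin} we prove~\eqref{alt} by showing that, for $-1<q<0$, the terms of each sum form a probability distribution. The proof consists of~\eqref{one} and one comparison of recursions. It needs no symmetric polynomials, no expansion such as~\eqref{newton}, and no partitions or involutions, and it relies on none of the results cited above. In Section~\ref{div} we restate it without probability and recover the congruences of~\cite[Theorems~5.10 and~5.11]{SS} with an explicit quotient. The last section contains comments, including a sign-reversing involution for~\eqref{newton}, which was requested in~\cite[Section~7.4]{SS}.

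\section{Alternating sums}

\subsection{Coin tossing}\label{coin}

\begin{thm}[\cite{SS}]\label{main}
For every $n\in\bbN$,
$$
\sum_{k=0}^n(-q)^{n-k}S^o[n,k]=1
\qquad\text{and}\qquad
\sum_{k=0}^n(-q)^{n-k}S_B^o[n,k]=1.
$$
\end{thm}

\begin{proof}
Both sums are polynomials in $q$, so we may assume that $-1<q<0$. Then $[a]=(1-q^a)/(1-q)\ge0$ for all $a\in\bbN$. By~\eqref{one}, the numbers $[a+1]$ and $-q[a]$ are therefore complementary probabilities.

Toss a coin which, when $k$ heads have appeared so far, shows heads with probability $[k+1]$ and tails with probability $-q[k]$. Let $P(n,k)$ be the probability of exactly $k$ heads in the first $n$ tosses. Then $P(0,k)=\delta_{0,k}$, and considering the last toss gives
$$
P(n,k)=[k]\,P(n-1,k-1)-q[k]\,P(n-1,k).
$$
This is~\eqref{recA} multiplied by $(-q)^{n-k}$. Hence $P(n,k)=(-q)^{n-k}S^o[n,k]$, and these probabilities add up to $1$.

In type $B$, give heads probability $[2k+2]$ and tails probability $-q[2k+1]$. Now
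$$
P(n,k)=[2k]\,P(n-1,k-1)-q[2k+1]\,P(n-1,k),
$$
so $P(n,k)=(-q)^{n-k}S_B^o[n,k]$ by~\eqref{recB}, and the total is again $1$.
\end{proof}

\begin{exa}
Take type $B$ with $n=2$ and $q=-1/2$. The coin is fair until the first head, after which heads has probability $[4]=5/8$. So zero, one, and two heads occur with probabilities $4/16$, $7/16$, and $5/16$. These are the values of the three terms
$$
q^2,\qquad -q\,[2]\,([1]+[3]),\qquad [2][4]
$$
of the second sum in Theorem~\ref{main}.
\end{exa}

\subsection{Divisibility}\label{div}

In algebraic language, the proof above says that one more toss multiplies each term by a factor $[a+1]-q[a]=1$. Replacing $-q$ by a second variable $z$ changes this factor to $1+(q+z)[a]$. We record the consequence for both types at once.

\begin{defn}\label{T}
Given $a_0,a_1,\ldots\in\bbN$, let $T[0,k]=\delta_{0,k}$ and, when $n\ge1$,
$$
T[n,k]=[a_{k-1}+1]\,T[n-1,k-1]+[a_k]\,T[n-1,k].
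$$
\end{defn}

Thus $T[n,k]=0$ for $k>n$. By~\eqref{recA} and~\eqref{recB}, the choice $a_k=k$ gives $S^o[n,k]$, and $a_k=2k+1$ gives $S_B^o[n,k]$.

\begin{thm}\label{twovar}
For every $n\in\bbN$, the following holds in $\bbZ[q,z]$:
$$
\sum_{k=0}^n z^{n-k}\,T[n,k]=1+(q+z)\sum_{0\le k\le j<n}z^{j-k}\,[a_k]\,T[j,k].
$$
\end{thm}

\begin{proof}
Call the left side $H_n$, so that $H_0=1$. Applying the recursion and collecting the two terms which contain $T[j,k]$, we get
$$
H_{j+1}=\sum_{k=0}^j z^{j-k}\bigl([a_k+1]+z[a_k]\bigr)T[j,k]
=H_j+(q+z)\sum_{k=0}^j z^{j-k}\,[a_k]\,T[j,k].
$$
Now add these equations for $0\le j<n$.
\end{proof}

At $z=-q$ the last display reads $H_{j+1}=H_j$, which is a one-line proof of Theorem~\ref{main} inside $\bbZ[q]$. At $z=-q^m$ we obtain the divisibility theorems.

\begin{cor}[\cite{SS}]
For $m\ge1$ and $n\in\bbN$,
$$
\sum_{k=0}^n(-q^m)^{n-k}S^o[n,k]\equiv\sum_{k=0}^n(-q^m)^{n-k}S_B^o[n,k]\equiv1\pmod{q^m-q}.
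$$
\end{cor}

The quotient in Theorem~\ref{twovar} has nonnegative coefficients. In type $A$ this is known, and Corteel and Lentfer~\cite{CL} show that the coefficients count certain ordered set partitions. Summing a triangular recursion along a row is a standard device, and in view of their work we claim no novelty for the type $A$ case of Theorem~\ref{twovar}.

\section{Comments and open questions}

\subsection{Complex reflection groups}

The sequence in Definition~\ref{T} is arbitrary, so the groups $G(r,1,n)$ need no further argument. The choice $a_k=kr+1$ gives the lattice ordered $q$-Stirling numbers of~\cite{SS2}. The choice $a_k=(k+1)r-1$ gives the polynomials enumerating the monomial basis of the super coinvariant algebra, which was conjectured in~\cite{SS2} and established by Bhattacharya and Rhoades~\cite{BR}. In both cases the alternating sum is $1$ by Theorem~\ref{twovar}.

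For any complex reflection group $G$, let $F_e(q)$ be the Hilbert series of the part of its super coinvariant algebra having degree $e$ in the anticommuting variables. Swanson and Wallach~\cite{SW} proved that $\sum_e(-q)^eF_e(q)=1$. When $G$ has type $D$ and $-1<q<0$, are the terms of this sum nonnegative, and do they come from a natural random process?

\subsection{Sign-reversing involutions}

The coin also suggests an involution for~\eqref{newton}. After $k$ heads, give tails the formal weight $x_{k+1}$, and split heads into two outcomes of weights $t$ and $-x_{k+1}$.

To be precise, consider words $w\in\{0,+,-\}^n$ and put
$$
\ell_i=1+\#\{j<i : w_j\ne +\}.
$$
Give the $i$th letter weight $t$, $x_{\ell_i}$, or $-x_{\ell_i}$ according as it is $0$, $+$, or $-$, and weight a word by the product over its letters. Among words with exactly $k$ letters other than $+$, the $j$th such letter contributes $t-x_j$ when summed over its two values. The $n-k$ plus signs are distributed freely among the $k+1$ gaps, and each one in the $j$th gap has weight $x_j$. So these words have total weight
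$$
h_{n-k}(x_1,\ldots,x_{k+1})\,(t-x_1)\cdots(t-x_k).
$$
Now change the sign of the last nonzero letter. This leaves $\ell_i$ unchanged up to and including that position, and every later letter has weight $t$. It is therefore an involution on the nonzero words which negates the weight. Only the word $00\ldots0$ survives, and its weight is $t^n$. This proves~\eqref{newton}.

The rule of acting at the last nontrivial position is the one behind the involution of~\cite{SS}, as its type $A$ description in~\cite{CL} makes clear. For earlier combinatorial proofs of Carlitz's identity and its relatives, including a symmetric function version, see Cai, Ehrenborg, and Readdy~\cite{CER}.

\end{document}
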